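# The signature tree at finite step

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Donne and Züst proved that the inverse limit of the free Carnot groups $G^k$ is a metric tree, and deduced that every path is a limit of projections of geodesics. We prove finite-step versions of both results. Every loop of length $L$ in $G^k$ projects to a loop that contracts within distance $O(L\log k/k)$ of its image. A semialgebraic path is exactly the projection of a geodesic of some $G^k$ if and only if its arclength parametrization is $C^1$. We also characterize the analytic plane curves with this property, and give rates of convergence to the tree metric.

## 1. Introduction

Fix $n\ge2$. Let $(G^k,d_k)$ be the free Carnot group of rank $n$ and step $k$, with its Carnot–Carathéodory metric. For a rectifiable path $\gamma$ in $\mathbb R^n$, let $S_k(\gamma)\in G^k$ be its truncated signature. The *lift* of $\gamma$ is $t\mapsto S_k(\gamma|_{[0,t]})$. Put
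$$\ell_k(\gamma)=d_k(1,S_k(\gamma))=\min\{L(\eta):S_k(\eta)=S_k(\gamma)\},$$
where $L$ denotes length. "Geodesic" always means length-minimizing. A loop is *tree-like* if it factors continuously through a loop in a metric tree.

**Theorem (Le Donne–Züst [LZ]).** *The inverse limit $G^\infty$, with the metric $d_\infty=\sup_kd_k$, is the group of signatures of rectifiable paths and is a complete metric tree. Lifting paths to $G^\infty$ preserves length.*

Thus loops in $G^\infty$ project to tree-like loops. Also $\ell_k(\gamma)\uparrow L(\gamma)$ whenever $\gamma$ is *reduced*, meaning that its lift to $G^\infty$ is injective. Le Donne and Züst deduce that every path is a uniform limit of projections of geodesics.

### Previous results

The tree property rests on the uniqueness theorem of Hambly and Lyons [HL]. They also gave quantitative versions for lattice paths and for paths with controlled curvature. There is now an elementary proof of uniqueness [STT], and the theory extends to rough paths [BGLY, MPS]. Medwed [Med] proved the length conjecture, which again gives $\ell_k\to L$ for reduced paths. To my knowledge, no bound at finite step was known for arbitrary rectifiable loops.

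Geodesics have no corners [HLD]. Trajectories of polynomial vector fields lift to abnormal curves [Hak], which is only a first-order condition. Short arcs of nondegenerate abnormal extremals minimize [LS, Boa]. Particular nonsmooth geodesics were constructed in [CJM], [RSS] and [CLN]. The last of these gives explicit examples whose velocity is only Hölder continuous, including one in rank 2 and step 5.

### New results

The first result makes the tree theorem quantitative, with no regularity assumption.

**Theorem A.** *Let $k\ge3$ and $\delta=160n\lceil\log_2k\rceil/k$. Let $\gamma$ be the projection of a loop of length $L\in(0,\infty)$ in $G^k$, so that $S_k(\gamma)=1$. Then:*

1. *$\gamma$ is null-homotopic in the open $\delta L$-neighbourhood of its image.*
2. *$\gamma$ is within uniform distance $10n^{3/2}L\sqrt\delta$ of a tree-like loop of length at most $2\sqrt n\,L$.*

Uniform limits of tree-like loops of bounded length are tree-like; this is the compactness step in [HL]. So letting $k\to\infty$ recovers the uniqueness theorem, from which [LZ] derive the tree property. The proof of Theorem A uses neither result.

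The next two theorems say when the tree distance is attained at a finite step. Call $\gamma$ *$k$-minimal* if $\ell_k(\gamma)=L(\gamma)$, that is, if its lift to $G^k$ is a geodesic. Call it *strictly $k$-minimal* if this lift is the only geodesic between its endpoints, up to reparametrization. Both properties persist as $k$ increases.

**Theorem B.** *For a nonconstant continuous semialgebraic path $\gamma:[0,1]\to\mathbb R^n$, the following are equivalent:*

- (a) *$\gamma$ is $k$-minimal for some $k$;*
- (b) *$\gamma$ is strictly $k$-minimal for some $k$;*
- (c) *the arclength parametrization of $\gamma$ is $C^1$.*

There is no restriction on the length, the self-intersections or the singularities of the curvature. For example, every $C^1$ polynomial spline with nonvanishing velocity is exactly the projection of a geodesic.

This sharpens the approximation corollary of [LZ]. By the Weierstrass theorem, every $C^r$ curve with nonvanishing velocity, $1\le r<\infty$, is a limit in $C^r$ of polynomial curves that are projections of unique geodesics.

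**Theorem C.** *Let $\gamma:[0,L]\to\mathbb R^n$ be real-analytic with unit speed.*

1. *Suppose that $V(t)=a(t)\dot\gamma(t)$, where $a\not\equiv0$ and the components of $V(t)$ are polynomials in the iterated integrals of $\gamma|_{[0,t]}$. Then $\gamma$ is strictly $k$-minimal for some $k$.*
2. *If $n=2$, conditions (a) and (b) are each equivalent to the following: the iterated integrals of $\gamma|_{[0,t]}$ are linearly dependent as functions of $t$.*

In particular, every nonconstant compact trajectory arc of a polynomial vector field lifts to a geodesic.

**Theorem D.** *Let $\gamma:[0,L]\to\mathbb R^n$ have unit speed. If $\dot\gamma\in C^{m,\beta}$ with $m\ge0$ and $0<\beta\le1$, then $L-\ell_k(\gamma)=O(k^{-2(m+\beta)})$. If $\gamma$ is real-analytic, then $L-\ell_k(\gamma)=O(e^{-ck})$ for some $c>0$.*

The case $m=0$ can also be extracted from the hyperbolic estimates in [HL]. In Theorems B and C the necessary conditions follow from known results, and the new part is their sufficiency. The step $k$ in those two theorems is not effective. I do not claim that the exponents in Theorems A and D are optimal.

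## 2. Proof of Theorem A

Testing a signature against a development is an idea of [HL], and unitary developments are used in [CL]. Here we use one to transport a bump function on a covering space. Following a path through a grid goes back to [LQ].

### Part 1

Put $N=\lceil\log_2k\rceil\ge2$. Rescale so that $L=k/(20\sqrt n)$, and parametrize $\gamma$ by arclength. Let
$$Q=(-8N,8N)^n,\qquad U=\gamma([0,L])+Q.$$
Then $U$ lies in the $\delta L$-neighbourhood of the image. Let $\tilde U$ be its universal cover, with the lifted Lebesgue measure, and let $\tilde\gamma$ be a lift of $\gamma$ to $\tilde U$. We must show that $\tilde\gamma$ is closed.

**Bounded substitutes for derivatives.** For $p\in\tilde U$, let $p+e_i$ be the endpoint of the lift, starting at $p$, of the unit segment in direction $e_i$, provided that segment lies in $U$. Put $\sigma_if(p)=f(p+e_i)$, and $\sigma_if(p)=0$ where $p+e_i$ is undefined.

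The partial map $p\mapsto p+e_i$ is injective and preserves measure. So $\|\sigma_i\|\le1$ on $L^2(\tilde U)$, and $\sigma_i^*$ is the corresponding operator for $-e_i$.

Write $\arcsin s=\sum_{j\ge0}c_js^{2j+1}$, where $c_j>0$ and $\sum c_j=\pi/2$. Define
$$A_i=\sum_{j<N}(-1)^jc_j\Big(\frac{\sigma_i-\sigma_i^*}{2}\Big)^{2j+1}.$$
These operators are skew-adjoint, with $\|A_i\|\le\pi/2$.

Let $A_i^0$ be the operator given by the same formula on $L^2(\mathbb R^n)$. Its Fourier multiplier is $\sqrt{-1}\sum_{j<N}c_j\sin^{2j+1}\xi_i$. For every real $s$,
$$\Big|s-\sum_{j<N}c_j\sin^{2j+1}s\Big|\le3|s|^N.$$
Indeed, the left side is at most $\frac\pi2|s|^{2N+1}$ when $|s|\le1$, and is always at most $|s|+\frac\pi2$. Hence $\|(A_i^0-\partial_i)\psi\|_2\le3\|\partial_i^N\psi\|_2$.

**A bump function.** Let $\varphi$ be the convolution of $1_{[-4N,4N]}$ with $N$ copies of $\frac14 1_{[-2,2]}$. It is $C^1$, is supported in $[-6N,6N]$, and equals $1$ on $[-2N,2N]$. The derivative of each copy is a measure of total variation $1/2$, so
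$$\|\varphi^{(N)}\|_2\le2^{-N}\sqrt{8N}\le\sqrt2\,2^{-N}\|\varphi\|_2.$$
Let $\psi$ be $\prod_i\varphi(z_i)$, normalized in $L^2(\mathbb R^n)$. Then
$$\|(A_i^0-\partial_i)\psi\|_2\le5\cdot2^{-N}.\tag{1}$$

**Transport.** The cube $\gamma(t)+Q$ lifts to a sheet containing $\tilde\gamma(t)$. Let $\psi_t\in L^2(\tilde U)$ equal $\psi(\cdot-\gamma(t))$ on that sheet and zero elsewhere.

Each term of $A_i$ involves at most $2N-1$ unit translations, so $A_i$ acts on $\psi_t$ as $A_i^0$ inside the sheet. The map $t\mapsto\psi_t$ is Lipschitz, and (1) gives
$$\Big\|\dot\psi_t+\sum_i\dot\gamma_iA_i\psi_t\Big\|\le5\sqrt n\,2^{-N}\quad\text{for almost every }t.$$
Let $R_t$ solve $\dot R_t=-\sum_i\dot\gamma_iA_iR_t$ with $R_0=I$. These operators are unitary, so Duhamel's formula gives
$$\|\psi_L-R_L\psi_0\|\le5\sqrt n\,2^{-N}L\le\tfrac14.$$

In the Picard series of $R_L$, the terms of orders $1,\dots,k$ vanish because $S_k(\gamma)=1$. For $m>k$, the term of order $m$ has norm at most $(k/10)^m/m!\le(e/10)^m$. Thus $\|R_L-I\|\le1/4$, and $\|\psi_L-\psi_0\|\le1/2$.

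If $\tilde\gamma$ were not closed, the unit vectors $\psi_0$ and $\psi_L$ would be supported on disjoint sheets. Their distance would then be $\sqrt2$. This proves part 1.

### Part 2

Rescale so that $L=1$, and put $\varepsilon=10n\sqrt\delta$. If $\varepsilon\ge1$, a constant loop will do. Otherwise $\delta\le\varepsilon/400$.

Let $\phi:\mathbb R\to\mathbb R$ be the continuous function that equals $m\varepsilon$ on $[m\varepsilon+\delta,(m+1)\varepsilon-\delta]$ for each $m\in\mathbb Z$ and is affine in between. Put $\Pi(z)=(\phi(z_1),\dots,\phi(z_n))$. Then $|\Pi(z)-z|\le\sqrt n\,\varepsilon$.

Translate $\gamma$ by a uniformly random vector in $[0,\varepsilon]^n$. Choose a $\delta$-dense set of at most $2/\delta$ times. The probability that, at one of these times, two coordinates of $\gamma$ are within $3\delta$ of $\varepsilon\mathbb Z$ is at most
$$\frac2\delta\binom n2\Big(\frac{6\delta}\varepsilon\Big)^2<\frac12.$$
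Since $\phi'$ has mean $1$, the expected length of $\Pi\circ\gamma$ is at most $\sqrt n$. So some translation avoids the event above and gives $L(\Pi\circ\gamma)\le2\sqrt n$.

For that translation, each point of the $\delta$-neighbourhood of the image has at most one coordinate within $\delta$ of $\varepsilon\mathbb Z$. Hence $\Pi$ maps this neighbourhood into the edge graph of the lattice $\varepsilon\mathbb Z^n$.

By part 1, $\Pi\circ\gamma$ is null-homotopic in this graph. It therefore lifts to a loop in the universal cover of the graph, which is a tree. Undoing the translation finishes the proof. ∎

## 3. Relations and competitors

Let $\mathcal A$ be the real vector space whose basis is the set of words in $\{1,\dots,n\}$. For $F\in\mathcal A$, let $F_\eta(t)$ be the corresponding linear combination of iterated integrals of $\eta|_{[0,t]}$. The empty word gives the constant $1$. The degree of $F$ is the length of its longest word. We use three standard facts.

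- The shuffle product satisfies $(FG)_\eta=F_\eta G_\eta$.
- Appending the letter $i$ to $F$ gives an element $\int F\,dz_i$, with values $\int_0^tF_\eta\,d\eta_i$.
- Each $F$ is uniquely of the form $c+\int\langle\nabla F,dz\rangle$, where $\nabla F\in\mathcal A^n$ has smaller degree.

In particular, $\int F\,dG\in\mathcal A$ is defined for $F,G\in\mathcal A$. Once the starting point is fixed, ordinary polynomials on $\mathbb R^n$ also define elements of $\mathcal A$.

We call $P\in\mathcal A$ a *relation* of $\gamma$ if $P_\gamma\equiv0$.

**Lemma 1.** *A locally injective rectifiable path is reduced.*

*Proof.* Its lift to the tree $G^\infty$ is locally injective, so it locally traverses a segment. If it took the same value at times $s<t$, the distance from that value would have a maximum in $(s,t)$. In a tree, the distance from a point has no local maximum in the interior of a segment. ∎

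For the rest of this section, $\gamma:[0,L]\to\mathbb R^n$ is $C^1$ with unit speed. By Lemma 1, the algebra $\{F_\gamma\}$ separates the points of $[0,L]$. By Stone–Weierstrass we can fix $W\in\mathcal A^n$ with $|W_\gamma-\dot\gamma|\le1/8$. Put
$$\tau=\int\langle W,dz\rangle,\qquad\text{so that }\dot\tau_\gamma\ge7/8.$$

A *sequence of competitors* is a sequence of paths $\eta_k:[0,L]\to\mathbb R^n$ of constant speed $\lambda_k\le1$, with $\eta_k(0)=\gamma(0)$ and $S_k(\eta_k)=S_k(\gamma)$. If $\gamma$ is not strictly $k$-minimal for any $k$, there is such a sequence with $\eta_k\ne\gamma$ for every $k$.

We drop the index $k$ from $\eta$ and $\lambda$. All limits and all $O$ and $o$ symbols refer to $k\to\infty$.

**Lemma 2.** *For a sequence of competitors, $\lambda\to1$, and $F_\eta\to F_\gamma$ uniformly for every $F\in\mathcal A$.*

*Proof.* Iterated integrals are continuous under uniform convergence of $1$-Lipschitz paths. So every subsequential uniform limit of the $\eta_k$ has the full signature of $\gamma$. Its lift is a $1$-Lipschitz path on $[0,L]$ joining two points at distance $L$ in a tree. It must therefore be the lift of $\gamma$. The claims follow from Arzelà–Ascoli and lower semicontinuity of length. ∎

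Let $B=\{t:\langle\dot\eta(t),\dot\gamma(t)\rangle<1/2\}$, and let $b$ be the measure of $B$. The next lemma adapts the argument of Liu and Sussmann [LS], whose use of a square also underlies [CJM]. In high step the argument can be iterated.

**Lemma 3.** *Let $P$ be a relation. For large $k$,*
$$\|P_\eta\|_\infty\le18\,b\,\|\dot P_\eta\|_\infty.$$
*Consequently, if $G\in\mathcal A$, $P_0=P$ and $P_{j+1}=\int P_j\,dG$, then for each fixed $j$,*
$$\|(P_j)_\eta\|_\infty=O(b^{j+1}).\tag{2}$$

*Proof.* For large $k$ we have $|W_\eta-\dot\gamma|\le1/4$. So $\dot\tau_\eta\ge1/4$ outside $B$, and $\dot\tau_\eta\ge-5/4$ on $B$. Once $k$ is at least the degree of $\int P^2d\tau$,
$$0=\int_0^LP_\eta^2\,\dot\tau_\eta\,dt\ge\frac14\int_0^LP_\eta^2\,dt-\frac32\int_BP_\eta^2\,dt.$$
Put $M=\|P_\eta\|_\infty$ and $\Lambda=\|\dot P_\eta\|_\infty$, and assume $M>0$. The inequality gives $\int P_\eta^2\le6bM^2$.

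Since $P_\eta(0)=0$, the maximum of $|P_\eta|$ occurs at a time at least $M/\Lambda$. Hence
$$\int_0^LP_\eta^2\,dt\ge\int_0^{M/\Lambda}(M-\Lambda u)^2du=\frac{M^3}{3\Lambda}.$$
This gives $M\le18b\Lambda$.

Each $P_j$ is a relation, and $\dot P_\eta$ and $\dot G_\eta$ are uniformly bounded. So (2) follows by induction. ∎

## 4. Proof of Theorem B

Parametrize $\gamma$ by arclength on $[0,L]$. By Puiseux's theorem it is piecewise $C^1$. Clearly (b) implies (a).

Suppose that (a) holds and (c) fails. At some interior time the two one-sided derivatives differ. Blowing up at that time with the dilations of $G^k$ gives a geodesic made of two horizontal half-lines with different velocities. If the velocities are opposite, this curve is not injective. Otherwise it has a corner, contradicting the theorem of [HLD] that sub-Riemannian geodesics have no corners. So (a) implies (c).

Now assume (c), and suppose there is a sequence of competitors $\eta\ne\gamma$. We will define $E>0$ with $E\to0$ and prove
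$$L(\eta)=L+E+o(E).\tag{3}$$
This contradicts $L(\eta)\le L$, and so proves (b).

### Step 1. Charts

To define charts at the endpoints, prolong $\gamma$ by a tangent segment at each end. Let $Z$ be the image of the prolonged curve.

Choose $0=s_0<\dots<s_m=L$ with the following property. On a neighbourhood of each $[s_{p-1},s_p]$, and in suitable orthonormal coordinates $(x,y)\in\mathbb R\times\mathbb R^{n-1}$, the curve traverses a graph $y=f(x)$ with $x$ increasing and $|f'|\le1$. The function $f$ is $C^1$ and semialgebraic.

For each chart and each component $y_i$, the projection of $Z$ to the $(x,y_i)$-plane is semialgebraic of dimension at most one. It lies in the zero set of a nonzero squarefree polynomial $P_i(x,y_i)$, which has positive degree in $y_i$. This polynomial is a relation of the whole path $\gamma$.

Call a value of $x$ *exceptional* for the chart if it is a zero of the leading coefficient or of the discriminant of some $P_i$ with respect to $y_i$. There are finitely many exceptional values. Away from them, $f$ is analytic and $\partial_{y_i}P_i(x,f_i(x))\ne0$. Move $s_1,\dots,s_{m-1}$ slightly so that each is nonexceptional in both adjacent charts.

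Put $t_0=0$ and $t_m=L$. For $0<p<m$, the intermediate value theorem gives times $t_p\to s_p$ such that $\eta(t_p)$ and $\gamma(s_p)$ have the same $x$-coordinate in chart $p$.

On $I_p=[t_{p-1},t_p]$, write
$$\eta(t)=\big(x(t),\,f(x(t))+h(t)\big).$$
Then $h\to0$ uniformly, and $\dot h$ is bounded.

Fix a compact interval $J$ whose interior contains the $x$-range of $\gamma|_{[s_{p-1},s_p]}$. Take it small enough to lie in the chart and to contain no exceptional values outside that range. For large $k$ we have $x(I_p)\subset J$. Let $\Sigma$ be the set of exceptional values in $J$.

### Step 2. The excess

Let $T(x)$ be the unit tangent of the graph, and put
$$E=\sum_p\int_{I_p}\big(|\dot\eta|-\langle T(x),\dot\eta\rangle\big)\,dt=\frac1{2\lambda}\sum_p\int_{I_p}|\dot\eta-\lambda T(x)|^2dt.$$
We have $T(x(t))-\dot\gamma(t)\to0$ uniformly, and $\dot\eta\to\dot\gamma$ weakly. So $E\to0$.

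If $E=0$, then $\dot h=0$ and $\dot x>0$ in each chart. Starting from $h(0)=0$, it follows that $\eta$ traverses $\gamma$ monotonically, so $\eta=\gamma$. Hence $E>0$.

For large $k$, the first integrand is at least $1/4$ on $B$. Thus $b\le4E$, and (2) holds with $E$ in place of $b$.

Next, $\dot x\ge1/2$ outside a set of measure $O(E)$. For any interval $J'$ we also have $\int_{I_p}1_{J'}(x)\dot x\,dt\le|J'|$. Therefore
$$|\{t\in I_p:x(t)\in J'\}|\le C(|J'|+E).\tag{4}$$

Finally, apply Taylor's formula to $P_i(\eta)=O(E)$, using $h\to0$. Uniformly for $x(t)$ in a fixed compact subset of $J\setminus\Sigma$, we obtain
$$h_i=O(E),\qquad h_i=\frac{P_i(\eta)}{\partial_{y_i}P_i(x,f_i(x))}+O(E^2).\tag{5}$$

### Step 3. Reduction to one integral

Let $\sigma(x)$ be the arclength parameter of the point $(x,f(x))$. Put
$$g=\frac{f'}{\sqrt{1+|f'|^2}},\qquad\Phi_p(x,y)=\sigma(x)+\langle g(x),y-f(x)\rangle.$$
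Then $\langle T(x),\dot\eta\rangle=\sigma'(x)\dot x+\langle g(x),\dot h\rangle$. We claim that
$$\int_{I_p}\langle g(x),dh\rangle=\big[\langle g(x),h\rangle\big]_{t_{p-1}}^{t_p}+o(E).\tag{6}$$

Granting (6), we have
$$L(\eta)=E+\sum_p\big[\Phi_p(\eta)\big]_{t_{p-1}}^{t_p}+o(E).$$
At an interior cut point $\gamma(s_p)$, the functions $\Phi_p$ and $\Phi_{p+1}$ are smooth, with the same value $s_p$ and the same gradient $\dot\gamma(s_p)$. By (5), $|\eta(t_p)-\gamma(s_p)|=O(E)$. So the sum telescopes to $L+O(E^2)$, which gives (3).

It remains to prove (6). The function $g$ is continuous and semialgebraic. So there is $\beta>0$ with $|g(x)-g(\xi)|\le C|x-\xi|^\beta$ near every $\xi\in\Sigma$. Fix $\theta$ with $1/(1+\beta)<\theta<1$, and put
$$\rho=E^\theta.$$

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Near each $\xi\in\Sigma$, put
$$g_\rho(x)=g(\xi)+\chi\Big(\frac{x-\xi}\rho\Big)\big(g(x)-g(\xi)\big),$$
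and put $g_\rho=g$ elsewhere. Then $g_\rho$ is smooth. By (4),
$$\Big|\int_{I_p}\langle g-g_\rho,dh\rangle\Big|\le C\rho^\beta(\rho+E)=o(E).$$

At each end of $I_p$, the value of $x$ either stays away from $\Sigma$ or equals a point of $\Sigma$. In both cases $g_\rho=g$ there. After integration by parts, it suffices to prove, for each component,
$$\int_{I_p}g'_{\rho,i}(x)\,h_i\,dx=O(E^2).\tag{7}$$
We fix the component and drop the index $i$.

Fix a small $r>0$ such that the intervals $[\xi-3r,\xi+3r]$, $\xi\in\Sigma$, are disjoint and lie in $J$. Require also that, for large $k$, they contain neither $x(t_{p-1})$ nor $x(t_p)$, except possibly as their centre.

A fixed partition of unity writes $g_\rho'$ as a finite sum of functions of two kinds:

- one smooth function $\phi_0$, independent of $k$ and vanishing near $\Sigma$;
- functions $\phi$, each supported where $\rho\le\pm(x-\xi)\le r$ for one sign and one $\xi\in\Sigma$.

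For the first kind, (5) gives
$$\int_{I_p}\phi_0h\,dx=\int_{I_p}a(x)P(\eta)\,dx+O(E^2)$$
with a fixed smooth function $a$. By (2), the primitive $\int P\,dx$ is $O(E^2)$ along $\eta$. One integration by parts bounds the whole expression by $O(E^2)$.

### Step 4. Near an exceptional value

We may assume that $\xi=0$ and that $\phi$ is supported in $[\rho,r]$. The other sign is symmetric.

Call a family $a=a_k$ of smooth complex functions on $(0,3r]$ *moderate* if there are constants $A\ge0$ and $C_j$, independent of $k$, such that
$$|a^{(j)}|\le C_j\,\rho^{-A-j}\quad\text{on }[\rho,3r],\text{ for all }j\ge0.$$
Moderate families are closed under sums, products, differentiation and integration from $\rho$.

Let $\mathcal R$ be the ring of complex algebraic functions that are analytic on $(0,3r]$. It is closed under differentiation. Its elements are moderate, by their convergent Puiseux expansions at $0$. It follows that $\phi$ is moderate.

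Call a $1$-form *negligible* if it is a finite sum of forms $a(x)\omega$ of the following type: $a$ is moderate and supported in $[\rho,2r]$, and $\omega$ is $y^lP\,dx$ or $y^lP\,dy$ with $l$ fixed.

**Claim.** *A negligible form has integral $O(E^2)$ along $\eta|_{I_p}$.*

Indeed, $Q_0=\int\omega$ is a relation. Put $Q_{j+1}=\int Q_j\,dx$, and integrate by parts $j+1$ times. The boundary terms vanish by the choice of $r$. So (2) gives
$$\int_{I_p}a(x)\,\omega=\pm\int_{I_p}a^{(j+1)}(x)\,(Q_j)_\eta\,dx=O\big(E^{-\theta A+(1-\theta)(j+1)}\big).$$
Since $\theta<1$, a large fixed $j$ proves the claim.

Now factor
$$P=c(x)\prod_{\nu=1}^d\big(y-f_\nu(x)\big),\qquad f_1=f,\quad f_\nu\in\mathcal R.$$
The function $c$ and the differences $f_\nu-f_\mu$, $\nu\ne\mu$, are units of $\mathcal R$. So an element of $\mathcal R[y]$ that vanishes on every branch $y=f_\nu(x)$ is divisible by $P$ in $\mathcal R[y]$.

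For $\nu\ge2$, put
$$H_\nu(x)=\int_\rho^x\phi\,(f_\nu-f).$$
This family is moderate and vanishes for $x\le\rho$. Choose $A\ge0$ with $|H_\nu|\le C\rho^{-A}$ for all $\nu$, and fix an integer $M\ge A+2$. Define
$$\pi_\nu=\prod_{\mu\ne\nu}\frac{y-f_\mu}{f_\nu-f_\mu},\qquad u_\nu=(M+1)\pi_\nu^M-M\pi_\nu^{M+1}.$$
The function $u_\nu$ is $1$ on branch $\nu$ and $0$ on the other branches. Moreover,
$$du_\nu=M(M+1)\pi_\nu^{M-1}(1-\pi_\nu)\,d\pi_\nu.$$
So $P$ divides both coefficients of $du_\nu$. It also divides $y-f-\sum_{\nu\ge2}(f_\nu-f)u_\nu$.

Fix a smooth function $\kappa$ equal to $1$ for $x\le r$ and to $0$ for $x\ge2r$. Modulo negligible forms,
$$\phi\,(y-f)\,dx\equiv\sum_{\nu\ge2}\kappa u_\nu\,dH_\nu\equiv\sum_{\nu\ge2}\Big(d(\kappa H_\nu u_\nu)-\kappa'H_\nu u_\nu\,dx\Big).$$
All these forms are extended by zero outside $0<x\le3r$.

The exact terms integrate to zero, because $\kappa H_\nu$ vanishes near both endpoint values of $x$. The support of $\kappa'$ lies in $[r,2r]$. There, (5) gives $u_\nu(\eta)=O(|h|^M)=O(E^M)$ for $\nu\ge2$. So the remaining terms contribute $O(\rho^{-A}E^M)=O(E^2)$.

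This proves (7), hence (6) and (3). ∎

## 5. Proof of Theorem C

### Part 1

The hypothesis provides $V\in\mathcal A^n$ with $V_\gamma=a\dot\gamma$. The function $a=\langle V_\gamma,\dot\gamma\rangle$ is analytic.

Suppose there is a sequence of competitors $\eta\ne\gamma$. Put $v=\eta-\gamma$, and now let $E=\int_0^L|\dot v|^2dt>0$. Then $v(0)=v(L)=0$ and
$$2\langle\dot\gamma,\dot v\rangle+|\dot v|^2=\lambda^2-1\le0.\tag{8}$$
Integrating gives
$$E\le2\int_0^L\langle\ddot\gamma,v\rangle\,dt.\tag{9}$$
In particular $E\to0$. Since $|\dot v|>1/2$ on $B$, we have $b\le4E$. We will show that the right side of (9) is $o(E)$, which is a contradiction.

**Step 1. Linearization.** Let $F\in\mathcal A$. For every Lipschitz $v$ with $v(0)=0$ and $|\dot v|\le2$,
$$F_{\gamma+v}(t)-F_\gamma(t)=\langle(\nabla F)_\gamma(t),v(t)\rangle+\int_0^t\langle K_F(t,u),v(u)\rangle\,du+O(\|v\|_\infty\|\dot v\|_2).\tag{10}$$
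The implied constant depends only on $F$ and $\gamma$. The kernel $K_F$ is linear in $F$ and is zero for constants. For $F=\int G\,dz_i$ it is
$$K_F(t,u)=\dot\gamma_i(u)(\nabla G)_\gamma(u)-\dot G_\gamma(u)e_i+\int_u^tK_G(s,u)\,\dot\gamma_i(s)\,ds.\tag{11}$$

To prove this by induction, put $\Delta G=G_{\gamma+v}-G_\gamma$, which is $O(\|v\|_\infty)$ by the inductive hypothesis. Then
$$F_{\gamma+v}-F_\gamma=\int\Delta G\,d\gamma_i+\int G_\gamma\,dv_i+\int\Delta G\,dv_i.$$
Insert (10) for $G$ in the first term, integrate the second by parts, and put the third in the remainder.

Induction in (11) also gives $\langle K_F(t,u),\dot\gamma(u)\rangle=0$.

**Step 2. A space of normal fields.** Choose a convex complex neighbourhood $\Omega$ of $[0,L]$ on which $\gamma$ is holomorphic and $\operatorname{Re}\dot\tau_\gamma>0$. Then $\tau_\gamma$ is injective on $\Omega$. Every $F_\gamma$ extends holomorphically to $\Omega$, and every $K_F$ to $\Omega^2$.

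Let $D\subset\Omega$ be the preimage under $\tau_\gamma$ of the closed $\varepsilon$-neighbourhood of $\tau_\gamma([0,L])$. Choose $\varepsilon$ small, and such that $a$ has no zero on $\partial D$.

Extend $\langle\cdot,\cdot\rangle$ complex bilinearly. Let $X$ be the Banach space of continuous maps $\zeta:D\to\mathbb C^n$ that are holomorphic in the interior and satisfy $\langle\zeta,\dot\gamma\rangle=0$. Let $Y\subset X$ be the complex span of the functions $K_F(L,\cdot)$.

We claim that $Y$ is dense in $X$. Take $F=\int\langle q(\tau),dz\rangle$ with $q$ a vector polynomial, and put $\xi=q'(\tau_\gamma)$. The linear part of (10) is the first variation, so it obeys the chain rule. Hence (11) gives
$$K_F(L,u)=-\dot\tau_\gamma(u)\xi(u)+\langle\xi,\dot\gamma\rangle(u)\,W_\gamma(u)+\int_u^L\langle\xi,\dot\gamma\rangle(s)\,K_\tau(s,u)\,ds.$$
By linearity we may allow complex coefficients in $q$.

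Given $\zeta\in X$, Mergelyan's theorem on the convex set $\tau_\gamma(D)$ lets $\xi$ tend uniformly to $-\zeta/\dot\tau_\gamma$. The right side then tends uniformly to $\zeta$. This proves the claim.

**Step 3. The remainder in (10) is $o(E)$.** The sequence $v/\sqrt E$ is bounded in $H_0^1$. Let $w$ be a subsequential limit, both weak and uniform.

Apply (10) at $t=L$. For large $k$, its left side and its first term vanish. So $\int_0^L\langle\zeta,w\rangle=0$ for all $\zeta\in Y$, and hence for all $\zeta\in X$. Taking $\zeta=q-\langle q,\dot\gamma\rangle\dot\gamma$ with $q$ polynomial shows that $w=\mu\dot\gamma$ for a scalar function $\mu\in H_0^1$.

Divide (8) by $\sqrt E$. The term $|\dot v|^2/\sqrt E$ tends to zero in $L^1$, and the right side is independent of $t$. So $\langle\dot\gamma,\dot w\rangle=\dot\mu$ is constant, which forces $\mu=0$.

Thus $\|v\|_\infty=o(\sqrt E)$, and the remainder in (10) is $o(E)$. It follows that the linear space
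$$X_0=\Big\{\zeta\in X:\int_0^L\langle\zeta,v\rangle\,dt=o(E)\Big\}$$
contains $Y$.

**Step 4. $X_0=X$.** For every relation $P$ and every $\phi\in C^1[0,L]$,
$$\int_0^L\phi P_\eta\,dt=\int_0^L\frac{\phi}{\dot\tau_\gamma}P_\eta\,d\tau_\eta+\int_0^L\frac{\phi}{\dot\tau_\gamma}P_\eta\,(\dot\tau_\gamma-\dot\tau_\eta)\,dt=o(E).\tag{12}$$
The first term is $O(E^2)$, by (2) and integration by parts. The second is $o(E)$, because $P_\eta=O(E)$ and $\dot\tau_\eta\to\dot\tau_\gamma$ in $L^1$.

The elements $P^{ij}=\int(V_i\,dz_j-V_j\,dz_i)$ are relations, and
$$(\nabla P^{ij})_\gamma=a(\dot\gamma_ie_j-\dot\gamma_je_i).$$
For $\xi\in X$, apply (12) to $P^{ij}$ with $\phi=\dot\gamma_i\xi_j$, and sum over $i$ and $j$. By (10) and Fubini's theorem, $X_0$ contains
$$(\mathcal T\xi)(u)=a(u)\xi(u)+\sum_{i,j}\int_u^L\dot\gamma_i(t)\,\xi_j(t)\,K_{P^{ij}}(t,u)\,dt.$$

Multiplication by $a$ is injective on $X$. Its range is defined by finitely many vanishing conditions at the zeros of $a$, all of which are interior to $D$. So it is a Fredholm operator. The integral term is a compact operator on $X$, by Arzelà–Ascoli.

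Therefore $\mathcal TX$ is closed and has finite codimension. The dense subspace $Y$ maps onto the finite-dimensional quotient, so
$$X=\mathcal TX+Y\subset X_0.$$
Since $\ddot\gamma\in X$, inequality (9) gives $E\le o(E)$. This contradiction proves part 1.

### Part 2

Linear dependence means that $\gamma$ has a nonzero relation. Choose one, $P$, of least degree. Then $\nabla P\ne0$, and minimality of the degree gives $(\nabla P)_\gamma\not\equiv0$. Also $\langle(\nabla P)_\gamma,\dot\gamma\rangle=0$. Rotating $\nabla P$ through a right angle gives a field $V$ as in part 1. So (b) holds, and hence (a).

The converse is the standard multiplier argument; compare [LLMV]. If $\gamma$ is $k$-minimal, then $\dot\gamma$ minimizes the $L^2$ energy among controls with the same endpoint in $G^k$. The Lagrange multiplier rule gives $\nu\in\{0,1\}$ and a linear form $\alpha$ on the Lie algebra, not both zero, such that
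$$\nu\,\dot\gamma_i(t)=\alpha\big(\operatorname{Ad}_{S_k(\gamma|_{[0,t]})}e_i\big),\qquad i=1,2.$$
The functions $g\mapsto\alpha(\operatorname{Ad}_ge_i)$ are polynomials on $G^k$, so they define $V\in\mathcal A^2$.

Here $\alpha\ne0$, since otherwise $\nu=0$ as well. The vectors $\operatorname{Ad}_ge_i$ span an ideal containing the generators, hence the whole Lie algebra. So $V\ne0$, and $\int(V_1\,dz_2-V_2\,dz_1)$ is a nonzero relation. ∎

**Example.** Every compact arc of the graph of $e^x$ is $k$-minimal for some $k$, since it is a trajectory of the field $(1,y)$. No arc of the graph of Euler's function $\Gamma$ is $k$-minimal for any $k$.

To see this, suppose an analytic graph $y=f(x)$ is $k$-minimal. The proof of part 2 gives $f'=(V_2)_\gamma/(V_1)_\gamma$ with $(V_1)_\gamma\not\equiv0$. The iterated integrals of degree at most $\max(1,\deg V)$ then generate a field that contains $f$ and is closed under $d/dx$. This field has finite transcendence degree, so $f$ satisfies an algebraic differential equation. By Hölder's theorem, $\Gamma$ satisfies none.

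## 6. Proof of Theorem D

The unit vector field $T=\dot\gamma\circ\tau_\gamma^{-1}$ has the same regularity as $\dot\gamma$. Extend it, keeping this regularity and unit length, to a compact interval $J$ whose interior contains $\tau_\gamma([0,L])$.

By the theorems of Jackson and Bernstein, there is a vector polynomial $q$ of degree at most $N$ whose error $\varepsilon=\sup_J|q-T|$ is $O(N^{-m-\beta})$, or $O(e^{-cN})$ in the analytic case. Assume $\varepsilon\le1/2$, and put
$$p=\tfrac12(3-|q|^2)\,q.$$
Then $|p|\le1$ on $J$. Writing $s=\langle q-T,T\rangle$, we also have
$$\langle p,T\rangle=(1+s)\big(1-s-\tfrac12|q-T|^2\big)\ge1-2\varepsilon^2.$$

Take $N=\lfloor(k-1)/(3\deg\tau)\rfloor$, so that $F=\int\langle p(\tau),dz\rangle$ has degree at most $k$. Let $\eta$ be a competitor of length $\ell_k(\gamma)$. By Lemma 2, $\tau_\eta$ takes values in $J$ for large $k$. Hence
$$\ell_k(\gamma)\ge F_\eta(L)=F_\gamma(L)\ge(1-2\varepsilon^2)L.\qquad∎$$

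## 7. Limits to further improvement

**Theorem D needs a regularity hypothesis.** Let $\varepsilon_k$ decrease strictly to $0$. For each $j$, take a nontrivial reduced word in the $(j+1)$-st term of the lower central series of the free group on $e_1,e_2$. It traces a lattice loop with $S_j=1$. Scale this loop to length $\varepsilon_j-\varepsilon_{j+1}$.

Concatenate these loops, rotating them so that there is no backtracking at the junctions. By Lemma 1 and continuity, the resulting path $\gamma$ lifts to a geodesic of $G^\infty$, so it is reduced. Deleting the loops with $j\ge k$ does not change $S_k$. Hence $L(\gamma)-\ell_k(\gamma)\ge\varepsilon_k$ for all $k$.

**The rate in Theorem A cannot be faster than polynomial.** Elkasapy and Thom [ET] give nontrivial words of length $O(k^{1.45})$ in the $(k+1)$-st term of the same series. The corresponding planar lattice loops are not null-homotopic in the $\frac12$-neighbourhoods of their images. So the best possible $\delta$ in part 1 lies between $ck^{-1.45}$ and $Cn\,k^{-1}\log k$.
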